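# ABELIAN VARIETIES WITH SMALL DIVISION FIELDS AND ARBITRARY REDUCTION AT ONE PRIME

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Mazur's Eisenstein quotient of $J_0(p)$ has one prime of bad reduction, and part of its torsion is built from $\mathbb Z/\ell$ and $\boldsymbol\mu_\ell$. We ask whether these two properties force an abelian variety over $\mathbb Q$, of any dimension, to come from a modular curve.

Fix distinct primes $\ell$ and $p$. For an abelian variety $A/\mathbb Q$ with good reduction outside $p$, write $\mathfrak f_p(A)$ for its conductor exponent and set $H=\mathrm{Gal}(\mathbb Q(A[\ell])/\mathbb Q(\boldsymbol\mu_\ell))$. Put $\ell^*=8$, $9$ or $\ell$ according as $\ell=2$, $\ell=3$ or $\ell\ge5$.

Brumer and Kramer [BK1, Prop. 3.5, Thm. 1.1] treat semistable $A$ with $H$ nilpotent and $\ell=2$ or $3$. They show that $H$ is an $\ell$-group, that $\mathfrak f_p(A)=\dim A$ and that $p\equiv1\bmod\ell^*$. The last two conclusions need semistability, as $X_0(49)$ shows for $\ell=2$. We allow every $\ell$ and assume nothing about the reduction at $p$.

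**Theorem 1.1.** *Suppose that $A\ne0$ has good reduction outside $p$ and that $H$ is an $\ell$-group. Then $\mathfrak f_p(A)\ge\dim A$ and $p\equiv\pm1\bmod\ell^*$.*

*If $p\equiv-1\bmod\ell^*$, then $A$ has potentially good reduction and is isogenous to a product of simple factors of $J_0(p^2)$. Each of these has endomorphism algebra $\mathbb Q(\boldsymbol\mu_{\ell^r})^+$ for some $r$ with $\ell^r>2$ and $r\le\mathrm{ord}_\ell\frac{p+1}6$, and is determined up to isogeny by $r$.*

A semistable variety has $\mathfrak f_p(A)\le\dim A$, and its bad reduction is never potentially good. Thus we recover the theorem of Brumer and Kramer.

Our main result imposes the hypothesis on only one piece of the Tate module. A *constituent* of $A$ is an irreducible summand of the $G_{\mathbb Q}$-module $\mathbb T_\ell(A)\otimes\bar{\mathbb Q}_\ell$. Let $\mathcal E=\mathcal E(\ell,p)$ be the set of isomorphism classes of representations $V$ such that:

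- (E1) $V$ is a constituent of an abelian variety over $\mathbb Q$ with good reduction outside $p$;
- (E2) $G_{\mathbb Q(\boldsymbol\mu_\ell)}$ acts on $V$ through a pro-$\ell$ group.

Call a simple abelian variety over $\mathbb Q$ *$(\ell,p)$-Eisenstein* if it has a constituent in $\mathcal E$.

Let $g=g(\ell,p)$ be the number of newforms in $S_2(\Gamma_0(p),\bar{\mathbb Q}_\ell)$ with $a_q\equiv1+q$ for all primes $q\nmid\ell p$. This is the rank of Mazur's Eisenstein Hecke algebra, and $g\ge1$ exactly when $p\equiv1\bmod\ell^*$. For such $p$ and $\ell\ge5$, Merel [Me] showed that $g=1$ exactly when $\prod_{k=1}^{(p-1)/2}k^k$ is not an $\ell$-th power modulo $p$.

**Theorem 1.2.** *The following are equivalent:*

1. *every $(\ell,p)$-Eisenstein abelian variety is isogenous to a factor of $J_1(p^2)$;*
2. *every member of $\mathcal E$ has dimension $2$;*
3. *either $g=0$, or $g=1$ and $\ell\ge5$.*

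Whenever these conditions hold, we can list $\mathcal E$. Write $V_f$ for the representation attached to a newform $f$.

**Theorem 1.3.**

1. *If $p\not\equiv\pm1\bmod\ell^*$, then $\mathcal E$ is empty.*
2. *Let $p\equiv-1\bmod\ell^*$. For each pair $\{\theta,\theta^{-1}\}$ of characters of $\mathbb F_{p^2}^\times/\mathbb F_p^\times$ of order $\ell^r>2$ with $r\le\mathrm{ord}_\ell\frac{p+1}6$, there is exactly one member of $\mathcal E$ on which inertia at $p$ acts by $\theta\oplus\theta^{-1}$. There are no other members.*
3. *Let $\ell\ge5$ and $g=1$, and let $f$ be the newform counted by $g$. Then $\mathcal E$ consists of the twists of $V_f$ by the Dirichlet characters modulo $p$ of $\ell$-power order.*

**Corollary 1.4.** *Let $A$ be as in Theorem 1.1, with $\ell\ge5$ and $g=1$. Then $(\ell,p)=(5,11)$, and $A$ is isogenous to a product of factors of the Weil restriction of $X_0(11)$ from $\mathbb Q(\boldsymbol\mu_{11})^+$.*

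When the conditions of Theorem 1.2 fail, we do not determine all of $\mathcal E$. Also, our general construction of non-modular varieties does not ensure that the whole group $H$ is an $\ell$-group. Modularity can fail under that stronger hypothesis too.

**Proposition 6.4.** *There is an abelian surface $A/\mathbb Q$ of conductor $257^3$, with $\mathrm{End}_{\mathbb Q}A=\mathbb Z$, whose $2$-division field is a $2$-extension of $\mathbb Q$.*

The paper is arranged as follows. In section 3 we find generators for the $\mathbb Z_\ell$-algebra spanned by Galois on a member of $\mathcal E$. In section 4 we bound the dimension, using the relation between Frobenius and tame inertia when $g=1$. Theorems 1.1 and 1.3 are completed in section 5. In section 6 we produce Eisenstein Hilbert newforms over subfields of $\mathbb Q(\boldsymbol\mu_p)$ that do not descend to $\mathbb Q$, and so finish Theorem 1.2.

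The semistable case with $\ell=2$ is pursued further in [BK2]. The congruence $p\equiv\pm1\bmod\ell^*$ of Theorem 1.1 is implicit in Schoof's work [Sch, §§3, 4]. For $\ell\ge5$, the *modular* members of the lists in Theorem 1.3 are known from Lang–Wake [LW] and Lang–Pollack–Wake [LPW]; see also [LMP]. Those papers concern representations assumed to be two-dimensional. What is new here is the exclusion of all higher dimensions, together with the exact range of $(\ell,p)$ in which it holds.

## 2. Acknowledgments

Several ideas are borrowed. Generation by inertia and complex conjugation, and the ordinarity argument, come from [BK1]. The extension groups in Lemma 3.3 are those of [Ma], [Sch] and [CE]. The constant $\gamma$ in that lemma is essentially the cup product that Wake and Wang-Erickson [WWE] relate to the condition $g=1$; we give a direct proof of the implication we need. The change of character in section 5 is the device of Carayol [Ca2], and is close in spirit to [LPW]. The use of the mass formula to obtain Eisenstein congruences over totally real fields is found in Martin [Mar].

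## 3. The algebra spanned by Galois

Let $\chi$ be the $\ell$-adic cyclotomic character and $\omega$ its reduction. Fix decomposition and inertia groups $\mathcal D_q\supset\mathcal I_q$ for $q=\ell,p$, and a complex conjugation $\tau$. Choose $\sigma\in\mathcal I_p$ generating the maximal pro-$\ell$ quotient of $\mathcal I_p$, and an arithmetic Frobenius $\phi\in\mathcal D_p$. By (E2), $\mathcal I_p$ acts on each member of $\mathcal E$ through that quotient, and there $\phi\sigma\phi^{-1}=\sigma^p$.

The set $\mathcal E$ is stable under twisting by a character $\psi$ modulo $p$ of $\ell$-power order. Indeed, if $V$ is a constituent of $A$, then $V\otimes\psi$ is a constituent of the Weil restriction of $A$ from the field cut out by $\psi$.

All newforms have weight 2, and their Galois representations are normalized to occur in Tate modules.

**Lemma 3.1.** *Let $V\in\mathcal E$ be a constituent of the simple abelian variety $A$.*

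1. *We have $\dim V=2m$ for some $m$. There is a $\mathcal D_\ell$-stable subspace $V^+$ of dimension $m$ such that $\mathcal I_\ell$ acts by $\chi$ on $V^+$ and trivially on $V/V^+$.*
2. *The semisimplified reduction of $V$ is $(1\oplus\omega)^m$.*
3. *We have $m=1$ if and only if $A$ is isogenous to a factor of $J_1(p^2)$.*

*Proof.* Let $V_0$ be an irreducible summand of $\mathbb T_\ell(A)\otimes\mathbb Q_\ell$ in which $V$ occurs. It also satisfies (E2). By [Ta, Prop. 12], $V_0\cap\mathbb T_\ell(A)$ is the Tate module of an $\ell$-divisible group $\Gamma$ over $\mathbb Z_\ell$. By (E2), the simple subquotients of $\Gamma[\ell]$ over $\mathbb Z_\ell^{\rm nr}$ have order $\ell$, so they are étale or multiplicative by Oort–Tate. Hence $\Gamma$ is ordinary, and its connected part cuts out $V^+$.

Put $m=\dim V^+$. The character $\chi^{-m}\det V$ is unramified outside $p$, so has finite order. Weil's theorem on Frobenius eigenvalues now gives $\dim V=2m$. By (E2), the simple constituents of the reduction are powers of $\omega$. These are determined by their restrictions to $\mathcal I_\ell$, and (2) follows.

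Let $D=\mathrm{End}_{\mathbb Q}(A)\otimes\mathbb Q$ have center $C$, with $[D:C]=t^2$. By Faltings [Fa], $A$ has $[C:\mathbb Q]$ distinct constituents, each of multiplicity $t$. They have equal dimension because $\mathbb T_\ell(A)\otimes\mathbb Q_\ell$ is free over $C\otimes\mathbb Q_\ell$. Thus $\dim A=mt[C:\mathbb Q]$. Since $\mathrm{Lie}(A)$ is a $D$-vector space, $t$ divides $m$.

If $m=1$, it follows that $A$ is of $\mathrm{GL}_2$-type. By [Ri] and Serre's conjecture [KW], $A$ is isogenous to the variety attached to a newform. Its level is the conductor of $V$ by [Ca1], and this divides $p^2$ by tameness. The converse is clear. □

Let $U$ be a finite direct sum of members of $\mathcal E$, with at least one summand, to which we may add $1\oplus\chi$. Let $R=R(U)$ be the $\mathbb Z_\ell$-span of the image of $G_{\mathbb Q}$ in $\mathrm{End}(U)$. It is free of finite rank over $\mathbb Z_\ell$. For each irreducible summand $V$ of $U$, the map $R\otimes\bar{\mathbb Q}_\ell\to\mathrm{End}(V)$ is onto.

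As a left module, $R$ embeds in the Tate module of an $\ell$-divisible group over $\mathbb Z_\ell$. Taking schematic closures shows that *every finite $R$-module is the generic fiber of a finite flat group scheme over $\mathbb Z_\ell$.* Put $\bar R=R/\ell R$.

**Lemma 3.2.** *Let $\ell=2$. Any subset of $G_{\mathbb Q}$ that generates $\mathrm{Gal}(\mathbb Q(i,\sqrt p)/\mathbb Q)$ also generates the algebra $R$.*

*Proof.* Let $L$ be the compositum of $\mathbb Q(i,\sqrt p)$ and the field cut out by $\bar R$. It is a 2-extension of $\mathbb Q$ unramified outside $\{2,p,\infty\}$. By Fontaine's bound [Fo, Thm. A], its upper ramification groups at 2 vanish for $u>1$, in Serre's numbering. Thus $L$ contains no quadratic field of conductor divisible by 8, and its maximal elementary abelian subfield is $\mathbb Q(i,\sqrt p)$. By Burnside's basis theorem, our subset generates $\mathrm{Gal}(L/\mathbb Q)$. So it generates $\bar R$, and Nakayama's lemma applies. □

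Now let $\ell$ be odd. Put $e_0=(1+\tau)/2$, $e_1=(1-\tau)/2$, $\nu=\sigma-1$ and
$$x=e_0\nu e_0,\qquad c=e_0\nu e_1,\qquad b=e_1\nu e_0,\qquad y=e_1\nu e_1 .$$
Let $J$ be the radical of $\bar R$. By Lemma 3.1(2), we have $\bar R=\mathbb F_\ell e_0\oplus\mathbb F_\ell e_1\oplus J$, and $s-e_0-\omega(s)e_1$ lies in $J$ for each $s\in G_{\mathbb Q}$. Write $u_{ij}(s)$ for the component of this element in $J_{ij}=e_i(J/J^2)e_j$.

**Lemma 3.3.** *For odd $\ell$, the spaces $J_{00},J_{01},J_{10},J_{11}$ are spanned by $x,c,b,y$ respectively. Moreover:*

1. *$J_{00}=J_{11}=0$ unless $p\equiv1\bmod\ell$;*
2. *$J_{01}=0$ unless $p\equiv\pm1\bmod\ell^*$;*
3. *if $p\equiv1\bmod\ell$ and $\phi$ is chosen to fix $\mathbb Q_p(p^{1/\ell})$, then $\phi\equiv1+\gamma c\bmod J^2$ for some $\gamma\in\mathbb F_\ell$ independent of $U$.*

*Proof.* A non-zero linear form $\lambda$ on $J_{ij}$ defines an $\bar R$-module
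$$s\mapsto\begin{pmatrix}\omega^i(s)&\lambda(u_{ij}(s))\\0&\omega^j(s)\end{pmatrix}.$$
It is not semisimple, because $J$ acts non-trivially. So the cocycle $\xi=\omega^{-j}\cdot(\lambda\circ u_{ij})$ has non-zero class in $H^1(G_{\mathbb Q},\mathbb F_\ell(i-j))$. The module is unramified outside $\ell p$ and has a finite flat model over $\mathbb Z_\ell$. Since $\ell$ is odd, the only models of $1$ and $\omega$ are $\mathbb Z/\ell$ and $\boldsymbol\mu_\ell$.

If $i=j$, the model is étale or multiplicative, so $\xi$ is a character unramified at $\ell$. It cuts out a subfield of $\mathbb Q(\boldsymbol\mu_p)$ of degree $\ell$. This gives (1) and $\xi(\sigma)\neq0$.

If $(i,j)=(1,0)$, then $\xi$ is locally at $\ell$ the Kummer class of a unit. Hence it is the Kummer class of a power of $p$, and again $\xi(\sigma)\ne0$.

If $(i,j)=(0,1)$, the connected component splits the model. So $\xi$ lies in the group $\Sigma$ of classes in $H^1(G_{\mathbb Q},\mathbb F_\ell(-1))$ that are unramified outside $p$ and trivial on $\mathcal D_\ell$. A non-zero class in $\Sigma$ vanishing at $\sigma$ would give a non-trivial $\omega^{-1}$-eigenspace in the $\ell$-class group of $\mathbb Q(\boldsymbol\mu_\ell)$. For $\ell\ge5$, Herbrand's theorem [Wa, Thm. 6.17] excludes this because $B_2=1/6$. For $\ell=3$ the class group is trivial. Thus $\dim\Sigma\le1$ and $\xi(\sigma)\ne0$.

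In this last case, evaluating $\xi$ on $\phi\sigma\phi^{-1}=\sigma^p$ gives $p^{-1}\equiv p\bmod\ell$. If $\ell=3$, then $\mathbb F_3(-1)\simeq\boldsymbol\mu_3$ and $\xi$ is the Kummer class of $p^{\pm1}$. So $p$ is a cube in $\mathbb Q_3$, that is, $p\equiv\pm1\bmod9$. This proves (2).

In all cases, no non-zero $\lambda$ kills $u_{ij}(\sigma)$, which therefore spans $J_{ij}$.

In (3), $\omega$ is trivial on $\mathcal D_p$, so coboundaries vanish there. The field $\mathbb Q_p(p^{1/\ell})$ is the subfield of degree $\ell$ in $\mathbb Q_p(\boldsymbol\mu_p)=\mathbb Q_p((-p)^{1/(p-1)})$. Hence $u_{ij}(\phi)=0$ for $(i,j)\ne(0,1)$. Take $\gamma=\xi(\phi)/\xi(\sigma)$ for a generator $\xi$ of $\Sigma$, or $\gamma=0$ if $\Sigma=0$. □

Thus $\mathrm{gr}\,\bar R=\bigoplus J^k/J^{k+1}$ is generated by $e_0,e_1$ and the classes of $x,y,b,c$ in degree one. We shall use repeatedly that monomials spanning $e_i(\mathrm{gr}\,\bar R)e_j$ also span $e_iRe_j$ over $\mathbb Z_\ell$. This follows from the nilpotence of $J$ and Nakayama's lemma. In particular, the last two lemmas give:

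**Corollary 3.4.** *For every $\ell$, the $\mathbb Z_\ell$-algebra $R$ is generated by $\sigma$ and $\tau$.*

## 4. Bounding the dimension

**Proposition 4.1.** *Let $V\in\mathcal E$ have dimension $2m$.*

1. *The space of $\mathcal I_p$-invariants in $V$ has dimension at most $m$.*
2. *We have $m=1$ if and only if $\sigma$ satisfies a quadratic polynomial on $V$.*

*Proof.* Let $W$ be the space of invariants. Then $W\cap\tau W$ is stable under $\sigma$ and $\tau$, so under $G_{\mathbb Q}$ by Corollary 3.4. It is not $V$, for then $R(V)=\mathbb Z_\ell[\tau]$ would be commutative. Hence it is zero, which proves (1).

If $\sigma$ satisfies a quadratic polynomial, subtract a scalar to get $\sigma'$ with $\sigma'^2$ scalar. Then $\sigma'\tau+\tau\sigma'$ commutes with $\sigma$ and $\tau$, so is scalar. Thus $1,\sigma',\tau,\sigma'\tau$ span $\mathrm{End}(V)$ and $m=1$. The converse is clear. □

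**Proposition 4.2.** *If $V\in\mathcal E$, then $p\equiv\pm1\bmod\ell^*$. If $p\equiv-1\bmod\ell^*$, then $\dim V=2$.*

*Proof.* Take $R=R(V)$, and first let $\ell=2$. If $p\equiv\pm3\bmod8$, then $\mathcal D_2$ maps onto $\mathrm{Gal}(\mathbb Q(i,\sqrt p)/\mathbb Q)$. By Lemma 3.2, $V^+$ is stable under $G_{\mathbb Q}$, contrary to irreducibility.

If $p\equiv-1\bmod8$, choose $\delta\in\mathcal I_2$ with $\chi(\delta)=-1$. Lemma 3.1 gives $(\delta+1)(\delta-1)=0$ on $V$. Now $\delta$ moves $i$ and fixes $\sqrt{-p}$, while $\tau$ moves $\sqrt{-p}$. So the two involutions $\delta$ and $\tau$ generate $R$. Thus $V$ is an irreducible representation of the infinite dihedral group, and $\dim V=2$.

Next let $\ell$ be odd, so that $e_0V$ and $e_1V$ both have dimension $m$. If $p\not\equiv\pm1\bmod\ell^*$, then $c$ vanishes in $J/J^2$. Hence $e_0(\mathrm{gr}\,\bar R)e_1=0$, so $e_0Re_1=0$ and $e_1V$ is stable. This is a contradiction.

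If $p\equiv-1\bmod\ell^*$, then $x$ and $y$ vanish in $J/J^2$, so $e_0Re_0$ is spanned by the powers of $cb$. Therefore $\mathrm{End}(e_0V)$ is commutative and $m=1$. □

We recall what we need from Mazur [Ma, II, 9.7, 14.1, 17.10, 18.10]. Let $\mathcal N$ be the set of newforms counted by $g$. Then $V_f\in\mathcal E$ for $f\in\mathcal N$.

- (M1) $\mathcal N$ is non-empty if and only if $p\equiv1\bmod\ell^*$.

In that case, put $v=\mathrm{ord}_\ell\frac{p-1}{12}\ge1$. Let $\mathbf T\subset\prod_{f\in\mathcal N}\bar{\mathbb Q}_\ell$ be the $\mathbb Z_\ell$-algebra generated by the Hecke operators. It is local and free of rank $g$.

- (M2) The Eisenstein ideal $I\subset\mathbf T$ contains $T_q-1-q$ for every prime $q\nmid\ell p$ and is generated by one of these elements. Moreover $\mathbf T/I\simeq\mathbb Z/\ell^v$.
- (M3) Every $f\in\mathcal N$ has $a_p(f)=1$.

On each such $V_f$, we have $\nu\ne0$ and $\nu^2=0$. Put $Y_f=\mathrm{tr}(\tau\sigma\mid V_f)$. Since $\mathrm{tr}\,\tau=0$, the operator $\tau\nu$ has rank one and trace $Y_f$. Hence
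$$(\tau\nu)^2=Y_f\,\tau\nu\quad\text{on }V_f.\tag{4.3}$$

**Lemma 4.4.** *Let $\ell$ be odd and $g\ge1$. The polynomial $P(X)=\prod_{f\in\mathcal N}(X-Y_f)$ lies in $\mathbb Z_\ell[X]$, is congruent to $X^g$ modulo $\ell$, and has $\mathrm{ord}_\ell P(0)=v$.*

*Proof.* By Chebotarev's theorem, $t(s)=(\mathrm{tr}(s\mid V_f))_f$ lies in $\mathbf T$ and is congruent to $1+\chi(s)$ modulo $I$, for all $s\in G_{\mathbb Q}$. In particular $Y=t(\tau\sigma)$ lies in $I$.

Apply Corollary 3.4 to $U=1\oplus\chi\oplus\bigoplus_fV_f$. Since $\nu$ kills $1\oplus\chi$, each $s$ acts on $U$ as $e_0+\chi(s)e_1$ plus a $\mathbb Z_\ell$-combination of words in $\tau,\nu$ that contain $\nu$. By (4.3) and $\nu^2=0$, the trace of such a word is $0$ or a positive power of $Y$. Thus $t(s)-1-\chi(s)\in Y\mathbf T$, and so $I=Y\mathbf T$.

Now $P$ is the characteristic polynomial of multiplication by $Y$ on the local ring $\mathbf T$, and the lemma follows from (M2). □

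**Proposition 4.5.** *Let $\ell\ge5$ and $\mathcal N=\{f\}$. Every $V\in\mathcal E$ is a twist of $V_f$ by a character modulo $p$ of $\ell$-power order.*

*Proof.* Choose $\phi$ and $\gamma$ as in Lemma 3.3(3).

*Step 1: $\gamma\ne0$.* Take $U=1\oplus\chi\oplus V_f$. Put $z=Y_f/2\in\mathbb Z_\ell$. By Lemma 4.4 and $\ell\ge5$, we have $\mathrm{ord}_\ell z=\mathrm{ord}_\ell(p-1)$. In an eigenbasis for $\tau$ on $V_f$,
$$\nu=\begin{pmatrix}z&c_0\\ b_0&-z\end{pmatrix},\qquad b_0c_0=-z^2 .$$
A product of two of $x,y,b,c$ is either zero or $\pm z$ times one of them. So $R$ has basis $e_0,e_1,x,y,b,c$, and $J^2=0$. Therefore
$$\phi=e_0+pe_1+\alpha x+\alpha'y+\beta b+\gamma'c,$$
with coefficients in $\mathbb Z_\ell$ satisfying $\beta\equiv0$ and $\gamma'\equiv\gamma\bmod\ell$. Since $\sigma^p=1+p\nu$, we have $\phi\nu=p\nu\phi$. Comparing upper left entries on $V_f$ and dividing by $z$ gives
$$(p-1)(1+\alpha z)=(p\beta-\gamma')z .$$
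Hence $p\beta-\gamma'$ is a unit and $\gamma\ne0$.

*Step 2: $\dim V=2$.* Now take $U=V\oplus V_f$. In $\bar R$ we have $\sigma^p=\sigma(1+\nu^\ell)^{(p-1)/\ell}\equiv\sigma\bmod J^3$. So $\phi$ commutes with $\nu$ modulo $J^3$. As $\phi\equiv1+\gamma c\bmod J^2$ with $\gamma\ne0$, we obtain
$$c\nu-\nu c=cb+(cy-xc)-bc\in J^3 .$$
Multiplication by the idempotents separates the three terms:
$$cb\equiv0,\qquad bc\equiv0,\qquad cy\equiv xc\pmod{J^3}.\tag{4.6}$$
In $\mathrm{gr}\,\bar R$ it follows that $cy^kb=x^kcb=0$ and $bx^kc=bcy^k=0$. So every monomial involving both $b$ and $c$ vanishes. In degree $k\ge1$, the components of types $(0,0)$, $(1,1)$ and $(0,1)$ are therefore spanned by $x^k$, $y^k$ and $x^{k-1}c$. Consequently
$$e_0Re_0=\mathbb Z_\ell[x],\qquad e_1Re_1=\mathbb Z_\ell[y],\qquad e_0Re_1=\mathbb Z_\ell[x]\,c.\tag{4.7}$$
Thus $\mathrm{End}(e_0V)$ is commutative and $\dim V=2$.

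*Step 3: identification of $V$.* By Lemma 3.1, $\chi^{-1}\det V$ is a character modulo $p$ of $\ell$-power order. Since $\ell$ is odd, we may twist $V$ to arrange that $\det V=\chi$, and then apply Step 2.

Using eigenbases for $\tau$ in $V$ and $V_f$, regard $x,y,b,c$ as elements of the commutative ring $\bar{\mathbb Q}_\ell\times\bar{\mathbb Q}_\ell$. Both coordinates of $c$ are non-zero, by (4.7) and irreducibility. Put $\Lambda=\mathbb Z_\ell[x]$ and $\mathfrak a=(\ell,x^2)\subset\Lambda$. By (4.6) and the description of $\mathrm{gr}\,\bar R$, we have $bc\in\mathfrak a$ and $(y-x)c\in\mathfrak ac$. Hence $y-x\in\mathfrak a$.

The equation $\det\sigma=1$ reads $x+y+xy-bc=0$, so $2x\in\mathfrak a$. Since $x$ is nilpotent modulo $\ell$, this forces $x\in\ell\Lambda$. By Nakayama's lemma, $\Lambda$ is the diagonal copy of $\mathbb Z_\ell$, and it contains $y$. By (4.7), each element of $R$ has the same trace on $V$ as on $V_f$. Thus $V\simeq V_f$. □

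## 5. Supercuspidal newforms and the proof of Theorem 1.1

**Proof of Theorem 1.3.** Parts (1) and (3) follow from Propositions 4.2 and 4.5 and the stability of $\mathcal E$ under twisting. So let $p\equiv-1\bmod\ell^*$ and $V\in\mathcal E$.

By Proposition 4.2 and Lemma 3.1, $V$ comes from a newform of level dividing $p^2$. Its character is even and of $\ell$-power order, hence trivial. So $\sigma$ has eigenvalues $\zeta^{\pm1}$, with $\zeta^p=\zeta^{\pm1}$ and $\zeta$ of $\ell$-power order.

If $\zeta=1$, the level is $p$, contrary to (M1). If $\zeta=-1$, then $\ell=2$ and a quadratic twist gives the same contradiction. Thus $\zeta^2\ne1$. As the $\ell$-part of $p-1$ is at most 2, we must have $\zeta^p=\zeta^{-1}$. Hence $\mathcal I_p$ acts by $\theta\oplus\theta^{-1}$, where $\theta$ is a character of $\mathbb F_{p^2}^\times/\mathbb F_p^\times$ of order $\ell^r>2$. It remains to count the newforms in $\mathcal E$ for each such $\theta$.

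Let $B$ be the quaternion algebra over $\mathbb Q$ ramified at $p$ and $\infty$, with maximal order $O$. Hats denote finite adelic completions. View $\theta$ as a character of $\hat O^\times$ by reduction at $p$. Let $\mathcal O=\mathbb Z_\ell[\theta]$, with prime element $\varpi$, and put
$$M(\theta)=\{F:B^\times\backslash\hat B^\times\to\mathcal O\ \mid\ F(\beta u)=\theta(u)F(\beta)\text{ for all }u\in\hat O^\times\}.$$
Let $\mathfrak m$ be the ideal generated by $\varpi$ and the $T_q-1-q$ for $q\nmid\ell p$.

Under the Jacquet–Langlands correspondence [JL], the newforms of level $p^2$, trivial character and inertial type $\theta\oplus\theta^{-1}$ match the automorphic representations of $B^\times$ contributing to $M(\theta)$. The component at $p$ restricts to $O_p^\times$ as $\theta\oplus\theta^{-1}$, so each contributes one dimension. No one-dimensional representation contributes, since $\theta^p\ne\theta$. The number we seek is therefore the rank of $M(\theta)_{\mathfrak m}$. For the trivial character, the same correspondence and (M1) show that $M(1)_{\mathfrak m}$ consists of the constants.

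Since $\theta\equiv1\bmod\varpi$, reduction gives a Hecke-equivariant embedding of $M(\theta)/\varpi$ in $M(1)/\varpi$. Its image consists of the functions supported on those classes $\beta$ for which $\theta$ is trivial on $\Gamma_\beta=\beta^{-1}B^\times\beta\cap\hat O^\times$. Hence $M(\theta)_{\mathfrak m}$ has rank one if $\theta$ is trivial on every $\Gamma_\beta$, and rank zero otherwise.

The groups $\Gamma_\beta$ are the unit groups of the maximal orders of $B$. As $p\ge7$, the quotient $\Gamma_\beta/\{\pm1\}$ has order 1, 2 or 3. Order 2 occurs exactly when $p\equiv3\bmod4$, and order 3 exactly when $p\equiv2\bmod3$. These congruences also show that the quotient injects into the cyclic group $\mathbb F_{p^2}^\times/\mathbb F_p^\times$ of order $p+1$. So $\theta$ is trivial on every $\Gamma_\beta$ if and only if $r\le\mathrm{ord}_\ell\frac{p+1}6$. □

**Proof of Theorem 1.1.** Every constituent of $A$ lies in $\mathcal E$. As the ramification at $p$ is tame, $\mathfrak f_p(A)$ is the codimension of the inertial invariants. The inequality follows from Proposition 4.1, and the congruence from Proposition 4.2.

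Let $p\equiv-1\bmod\ell^*$. We may assume $A$ is simple. By the preceding proof, $A$ is attached to a newform $f$ on $\Gamma_0(p^2)$ of inertial type $\theta\oplus\theta^{-1}$, with $\theta$ of order $\ell^r$. Inertia has finite image, so the reduction is potentially good.

For any field automorphism $\iota$ of $\bar{\mathbb Q}_\ell$, the conjugate $f^\iota$ gives a constituent of $A$, of inertial type $\theta^\iota\oplus(\theta^\iota)^{-1}$. By the uniqueness in Theorem 1.3(2), $f^\iota=f$ exactly when $\iota$ fixes $\mathbb Q(\boldsymbol\mu_{\ell^r})^+$. This is therefore the coefficient field of $f$, that is, $\mathrm{End}_{\mathbb Q}(A)\otimes\mathbb Q$. The conjugates of $f$ account for all $\theta$ of order $\ell^r$, so $r$ determines $A$ up to isogeny. □

**Proof of Corollary 1.4.** By Theorem 1.3(3), a simple factor of $A$ is attached to some $f\otimes\psi$, and each conjugate $f^\iota\otimes\psi^\iota$ has the form $f\otimes\psi'$. The eigenvalue of $\sigma$ gives $\psi'=\psi^\iota$, so $f^\iota=f$. Thus $f$ belongs to an isogeny class of elliptic curves of conductor $p$ with reduction $1\oplus\omega$, one of which has a rational point of order $\ell\ge5$. By Miyawaki [Mi], $(\ell,p)=(5,11)$. The twists $V_f\otimes\psi$ are the constituents of the stated Weil restriction. □

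## 6. Varieties not of $\mathrm{GL}_2$-type

Assume $p\equiv1\bmod\ell^*$. For odd $\ell$, let $K$ be the subfield of $\mathbb Q(\boldsymbol\mu_p)$ of degree $d=\ell^k$, where $k=\mathrm{ord}_\ell(p-1)$. For $\ell=2$, let $K=\mathbb Q(\sqrt p)$ and $d=2$. Then $K$ is totally real, $p\mathcal O_K=\mathfrak p^d$, and $\sigma$ generates $\mathrm{Gal}(K/\mathbb Q)$. The narrow class number of $K$ is prime to $\ell$, by [Wa, Thm. 10.4] for odd $\ell$ and by genus theory for $\ell=2$.

Call a cuspidal Hilbert newform $h$ over $K$, of parallel weight 2 and trivial character, *Eisenstein* if its representation $\rho_h$ has semisimplified reduction $1\oplus\omega$. When $h$ has level $\mathfrak p$, we use two facts from [Ca1] and [Zh, Thm. B].

- $\rho_h$ is a constituent of an abelian variety over $K$ with good reduction outside $\mathfrak p$.
- Inertia at $\mathfrak p$ acts unipotently and non-trivially, and Frobenius acts on the inertial coinvariants by $a_{\mathfrak p}(h)=\pm1$.

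**Lemma 6.1.** *Suppose every member of $\mathcal E$ has dimension $2$. If $h$ is Eisenstein of level $\mathfrak p$, then $\rho_h\simeq V_f|_{G_K}$ for some $f\in\mathcal N$.*

*Proof.* The representation induced from $\rho_h$ to $G_{\mathbb Q}$ occurs in a Weil restriction with good reduction outside $p$. It satisfies (E2), because $K/\mathbb Q$ is a Galois $\ell$-extension. So any constituent $V$ of it lies in $\mathcal E$ and has dimension 2. Frobenius reciprocity gives $V|_{G_K}\simeq\rho_h$.

Since $\sigma^d$ is a non-trivial unipotent on $V$, the element $\sigma$ has a single eigenvalue, which is a $d$-th root of unity. After twisting $V$ by a character of $\mathrm{Gal}(K/\mathbb Q)$, we may assume that $\sigma$ is unipotent. Then $V$ has conductor $p$ and determinant $\chi$. By Lemma 3.1, $V=V_f$ with $f\in\mathcal N$. □

Let $B$ now be the totally definite quaternion algebra over $K$ of discriminant $\mathfrak p$ if $\ell$ is odd, and of discriminant 1 if $\ell=2$. Let $O$ be a maximal order in the first case and an Eichler order of level $\mathfrak p$ in the second. Let $M$ be the module of $\mathbb Z_\ell$-valued functions on the finite set $\mathcal X=B^\times\backslash\hat B^\times/\hat O^\times$. It carries Hecke operators $T_{\mathfrak q}$ and central operators $S_{\mathfrak q}$ for $\mathfrak q\nmid\ell p$. We localize at
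$$\mathfrak m=(\ell,\ T_{\mathfrak q}-1-N\mathfrak q,\ S_{\mathfrak q}-1).$$
Then $M_{\mathfrak m}$ is a direct summand of $M$ containing the constants. The $S_{\mathfrak q}$ act trivially on it, since their orders are prime to $\ell$.

The non-cuspidal eigenfunctions are the $\eta\circ\mathrm{nrd}$, for narrow class characters $\eta$. If one belongs to $\mathfrak m$, then $\eta\oplus\eta\chi$ reduces to $1\oplus\omega$. As $\eta$ is unramified at $\ell$ and of order prime to $\ell$, this forces $\eta=1$. By [JL], $M_{\mathfrak m}\otimes\bar{\mathbb Q}_\ell$ is therefore the direct sum of:

- the constants;
- a line for each Eisenstein newform of level $\mathfrak p$;
- when $\ell=2$, a plane for each Eisenstein newform of level 1.

**Proposition 6.2.** *Suppose that $\ell$ is odd and $g\ge2$, or that $\ell=3$ and $g=1$. Then some member of $\mathcal E$ has dimension greater than $2$.*

*Proof.* We compare two estimates for the congruence between the constants and the cusp forms.

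For $\beta\in\mathcal X$, let $w_\beta$ be the index of $\mathcal O_K^\times$ in the unit group of the corresponding maximal order. Put $\mu(F)=\sum_\beta F(\beta)/w_\beta$. This is integration against an invariant measure. So $\mu$ kills the cusp forms and all localizations of $M$ other than $M_{\mathfrak m}$. Eichler's mass formula [Vi, V.2] states that
$$\mu(1)=2^{1-d}\,h_K\,|\zeta_K(-1)|\,(p-1)=\pm\,2^{1-d}\,h_K\,\frac{p-1}{12}\prod_{\psi\ne1}L(-1,\psi),$$
where $h_K$ is the class number and $\psi$ runs over the characters of $\mathrm{Gal}(K/\mathbb Q)$. Modulo the maximal ideal of $\mathbb Z_\ell[\psi]$,
$$L(-1,\psi)=-\frac1{2p}\sum_{a=1}^{p-1}\psi(a)a^2\equiv-\frac{(p-1)(2p-1)}{12}\equiv0 .$$
Each of the $k$ Galois orbits of non-trivial characters thus contributes a factor divisible by $\ell$. Hence $\mathrm{ord}_\ell\,\mu(1)\ge v+k$.

Since $\mu(M_{\mathfrak m})=\mu(M)$ contains 1, we may choose $F\in M_{\mathfrak m}$ with $\mu(F)=1$. Then $F$ is the constant $1/\mu(1)$ plus a cusp form. Suppose an endomorphism $t$ of $M_{\mathfrak m}$ kills the cusp forms and acts on constants by $a$. Then $tF=a/\mu(1)$ is integral, so
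$$\mathrm{ord}_\ell\,a\ge v+k.\tag{$*$}$$

Now suppose the proposition is false. By Lemma 6.1, each newform $h$ occurring in $M_{\mathfrak m}$ has $\rho_h\simeq V_{f(h)}|_{G_K}$ for some $f(h)\in\mathcal N$. Regard the Hecke algebra $\mathbf T_K$ of $M_{\mathfrak m}$ as a subring of $\mathbb Z_\ell\times\prod_h\bar{\mathbb Q}_\ell$, the first coordinate being the action on constants. By Chebotarev's theorem, $\mathbf T_K$ contains
$$t_K(s)=\big(1+\chi(s),\,(\mathrm{tr}\,\rho_h(s))_h\big)\quad\text{for all }s\in G_K.$$
Put $Z=(0,(Y_{f(h)})_h)$. The elements $\tau\sigma^d$, $\tau\sigma\tau\sigma^{-1}$ and $(\tau\sigma)^2\tau\sigma^{-2}$ lie in $G_K$. On each $V_f$ we have $\tau\sigma^j=\tau+j\,\tau\nu$. Expanding and using (4.3), we find
$$t_K(\tau\sigma^d)=dZ,\qquad t_K(\tau\sigma\tau\sigma^{-1})=2-Z^2,\qquad t_K\big((\tau\sigma)^2\tau\sigma^{-2}\big)=-2Z^3 .$$
So $\mathbf T_K$ contains $\ell^kZ$ and $Z^j$ for all $j\ge2$.

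Let $P$ be as in Lemma 4.4. If $g\ge2$, its linear coefficient is divisible by $\ell$, so $t=\ell^{k-1}P(Z)$ lies in $\mathbf T_K$. If $\ell=3$ and $g=1$, take $t=P(Z)P(-Z)\in\mathbb Z_\ell[Z^2]$, and note that $k=v+1$. In either case $t$ kills the cusp forms and acts on constants by a number of valuation $v+k-1$. This contradicts $(*)$. □

**Proposition 6.3.** *If $\ell=2$ and $p\equiv1\bmod8$, then some member of $\mathcal E$ has dimension greater than $2$.*

*Proof.* Since $\mathfrak p^2=(p)$ and the narrow class number is odd, $\mathfrak p$ has a totally positive generator $\pi$. The totally imaginary field $K(\sqrt{-\pi})$ embeds in $B$, so there is $\alpha\in B$ with $\alpha^2=-\pi$. Identify $B_{\mathfrak p}$ with $M_2(K_{\mathfrak p})$ so that $\alpha=\left(\begin{smallmatrix}0&1\\-\pi&0\end{smallmatrix}\right)$. Choose $O$ to be the standard Iwahori order at $\mathfrak p$, and to agree elsewhere with a maximal order containing $\alpha$.

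Let $\alpha_{\mathfrak p}$ be the idele equal to $\alpha$ at $\mathfrak p$ and to 1 elsewhere. Right multiplication by $\alpha_{\mathfrak p}$ is the Atkin–Lehner involution $w$ of $\mathcal X$, which commutes with the Hecke operators. It fixes the class of 1, because $\alpha$ is a unit away from $\mathfrak p$.

The module $M_{\mathfrak m}$ is a direct summand of a permutation module for $\langle w\rangle$. By the Krull–Schmidt theorem, it is the sum of a trivial module $\mathbb Z_2^{\,a}$ and a free $\mathbb Z_2[\mathbb Z/2]$-module. So $w$ has trace $a$ on it. In a free module, every invariant has the form $F+wF$. The constant function 1 does not have this form, as its value at the fixed point is odd. Hence $a\ge1$.

We compute the trace again from the decomposition of $M_{\mathfrak m}\otimes\bar{\mathbb Q}_2$. The constants contribute 1. The plane attached to a form of level 1 has a basis interchanged by $w$, so it contributes 0. A newform $h$ of level $\mathfrak p$ contributes $-a_{\mathfrak p}(h)$. Let $n_\pm$ count the Eisenstein newforms of level $\mathfrak p$ with $a_{\mathfrak p}=\pm1$. Then $1+n_--n_+=a\ge1$, so $n_-\ge n_+$.

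The base change [La] of any $f\in\mathcal N$ is Eisenstein of level $\mathfrak p$. As $\mathfrak p$ has residue degree one, it has $a_{\mathfrak p}=a_p(f)=1$ by (M3). Hence $n_-\ge n_+\ge1$. But for the same reason, a form $h$ with $a_{\mathfrak p}(h)=-1$ cannot satisfy $\rho_h\simeq V_f|_{G_K}$ with $f\in\mathcal N$. We conclude by Lemma 6.1. □

**Proof of Theorem 1.2.** Conditions (1) and (2) are equivalent by Lemma 3.1(3). Condition (3) implies (2), by (M1) and Propositions 4.2 and 4.5. If (3) fails, then Proposition 6.2 or 6.3 shows that (2) fails. □

**Remark.** By Proposition 4.1(2), none of the varieties of this section is semistable.

We end with the explicit surface announced in the introduction.

**Proposition 6.4.** *Let $K=\mathbb Q(\sqrt{257})$ and $\epsilon=16+\sqrt{257}$. Let $A$ be the Weil restriction to $\mathbb Q$ of*
$$E:\quad y^2+xy=x^3+6\epsilon x^2+\epsilon^2x .$$
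*Then $A$ has conductor $257^3$, the field $\mathbb Q(A[2])$ is a $2$-extension of $\mathbb Q$, and $\mathrm{End}_{\mathbb Q}A=\mathbb Z$.*

*Proof.* The unit $\epsilon$ satisfies $1+32\epsilon=\epsilon^2$ and $1+16\epsilon=\epsilon\sqrt{257}$. So the discriminant of $E$ is
$$\Delta=\epsilon^4\big((1+24\epsilon)^2-64\epsilon^2\big)=\epsilon^4(1+16\epsilon)(1+32\epsilon)=\epsilon^7\sqrt{257}.$$
Thus $E$ has multiplicative reduction at $\mathfrak p=(\sqrt{257})$ and good reduction elsewhere. The point $(0,0)$ has order 2, so $\mathbb Q(A[2])$ is the Galois closure of $K(\sqrt\Delta)$, a 2-extension.

The Tate module of $A$ is induced from that of $E$, so its inertial invariants at 257 have rank one. Hence $\mathfrak f_{257}(A)=3$, and the special fiber of $A$ has a torus of dimension one.

If $A$ were isogenous to a product of elliptic curves, one of them would have conductor 257 and a rational point of order 2. By [Sz], this requires $257-64=193$ to be a square. So $A$ is simple. The division algebra $\mathrm{End}_{\mathbb Q}(A)\otimes\mathbb Q$ acts on the one-dimensional rational character space of the torus, and therefore equals $\mathbb Q$. □

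## References

[BK1] A. Brumer and K. Kramer, Semistable abelian varieties with small division fields, arXiv:math/0207309.

[BK2] A. Brumer and K. Kramer, Prosaic abelian varieties bad at one prime, arXiv:2305.11026.

[CE] F. Calegari and M. Emerton, On the ramification of Hecke algebras at Eisenstein primes, Invent. Math. 160 (2005).

[Ca1] H. Carayol, Sur les représentations $\ell$-adiques associées aux formes modulaires de Hilbert, Ann. Sci. École Norm. Sup. 19 (1986).

[Ca2] H. Carayol, Sur les représentations galoisiennes modulo $\ell$ attachées aux formes modulaires, Duke Math. J. 59 (1989).

[Fa] G. Faltings, Endlichkeitssätze für abelsche Varietäten über Zahlkörpern, Invent. Math. 73 (1983).

[Fo] J.-M. Fontaine, Il n'y a pas de variété abélienne sur $\mathbb Z$, Invent. Math. 81 (1985).

[JL] H. Jacquet and R. Langlands, *Automorphic Forms on* GL(2), Lecture Notes in Math. 114.

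[KW] C. Khare and J.-P. Wintenberger, Serre's modularity conjecture I, II, Invent. Math. 178 (2009).

[LMP] J. Lang, K. Müller and B. Palvannan, Modularity theorems for Eisenstein congruences in prime-power level, arXiv:2608.20125.

[LPW] J. Lang, R. Pollack and P. Wake, Counting level-raising congruences using modular representation theory, arXiv:2609.05144.

[LW] J. Lang and P. Wake, The Eisenstein ideal at prime-square level has constant rank, arXiv:2501.04162.

[La] R. Langlands, *Base Change for* GL(2), Ann. of Math. Studies 96.

[Mar] K. Martin, The Jacquet–Langlands correspondence, Eisenstein congruences, and integral $L$-values in weight 2, Math. Res. Lett. 24 (2017).

[Ma] B. Mazur, Modular curves and the Eisenstein ideal, Publ. Math. IHÉS 47 (1977).

[Me] L. Merel, L'accouplement de Weil entre le sous-groupe de Shimura et le sous-groupe cuspidal de $J_0(p)$, J. Reine Angew. Math. 477 (1996).

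[Mi] I. Miyawaki, Elliptic curves of prime power conductor with $\mathbb Q$-rational points of finite order, Osaka J. Math. 10 (1973).

[Ri] K. Ribet, Abelian varieties over $\mathbb Q$ and modular forms, in *Modular Curves and Abelian Varieties*, Progr. Math. 224.

[Sch] R. Schoof, Abelian varieties over $\mathbb Q$ with bad reduction in one prime only, Compos. Math. 141 (2005).

[Sz] B. Setzer, Elliptic curves of prime conductor, J. London Math. Soc. 10 (1975).

[Ta] J. Tate, $p$-divisible groups, in *Proceedings of a Conference on Local Fields*, Springer, 1967.

[Vi] M.-F. Vignéras, *Arithmétique des algèbres de quaternions*, Lecture Notes in Math. 800.

[WWE] P. Wake and C. Wang-Erickson, The rank of Mazur's Eisenstein ideal, Duke Math. J. 169 (2020).

[Wa] L. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.

[Zh] S.-W. Zhang, Heights of Heegner points on Shimura curves, Ann. of Math. 153 (2001).
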